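# A dimension-free covering bound for regular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Kileel bounded the covering number of a $(K,n)$ regular subset of $[-t,t]^N$ by $2K(2tnN^{3/2}/\varepsilon)^n$. They conjectured that a factor $N^n$ is unavoidable even for subsets of the unit ball. We prove that the part of a $(K,n)$ regular set in a ball of radius $R$ has covering number at most $K(1+4\pi R/\varepsilon)^n$, in every ambient dimension. This disproves the conjecture and is optimal up to the numerical constant. The method also gives Vitushkin's entropy inequality with constants independent of the ambient dimension, and the exact power of $N$ needed in each $\ell_p$ norm.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm, $B^N$ for the closed unit ball of $\mathbb R^N$, and $\kappa_N$ for its volume. Write $b_0$ for the number of connected components. A *flat* is an affine subspace. "Almost every flat" refers to the motion-invariant measure.

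The covering number $\mathcal N(V,\varepsilon)$ is the least number of closed $\varepsilon$-balls centred in $V$ that cover $V$. The packing number $\mathcal M(V,\varepsilon)$ is the largest size of a subset of $V$ with pairwise distances at least $\varepsilon$. A maximal such subset gives a cover, so $\mathcal N\le\mathcal M$.

**Definition** ([ZK23]). Let $K\ge1$ and $n\ge0$ be integers. A set $V\subseteq\mathbb R^N$ is *$(K,n)$ regular* if

1. for each $i\le n$, almost every flat of codimension $i$ meets $V$ in at most $K$ path components;
2. for each $i>n$, almost every flat of codimension $i$ misses $V$.

Real algebraic varieties, polynomial images and semialgebraic sets are regular. For these sets $n$ is the dimension, and $K$ is controlled by the defining polynomials.

### 1.1 Previous results

The classical tool is the inequality of Vitushkin and Ivanov [Vit55, Iva75], developed by Yomdin and Comte [YC04]:

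$$\mathcal N(A,\varepsilon)\le C(N)\sum_{i=0}^N \operatorname{Var}_i(A)\,\varepsilon^{-i},\qquad \operatorname{Var}_i(A)=\int b_0(A\cap L)\,d\mu_i(L).\tag{1}$$

Here $\mu_i$ is the invariant measure on flats of codimension $i$. We normalize it so that the flats meeting an $i$-dimensional unit cube have measure $1$. The argument in [YC04] gives $\log C(N)$ of order at least $N\log N$; see [ZK23, §1.2].

Friedland and Yomdin [FY13] proved an explicit variant for covers by cubes. It uses maximal rather than average component counts, and its coefficients are $2^i\binom Ni$.

The best bound I know for general regular sets is due to Zhang and Kileel [ZK23, Theorem 2.6]. If $V$ is $(K,n)$ regular and lies in a rigid copy of $[-t,t]^N$, then

$$\mathcal N(V,\varepsilon)\le 2K\left(\frac{2tnN^{3/2}}{\varepsilon}\right)^n,\qquad 0<\varepsilon\le\operatorname{diam}V.\tag{2}$$

They note that $N^{3/2}$ becomes $N$ for covers in the $\ell_\infty$ norm. They conjecture that this remaining factor is necessary: there should be $(K,n)$ regular subsets of $B^N$ with covering number $\Omega(N^n)$ [ZK23, Conjecture 2.8].

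Their later paper [ZK25] improves the application to sketching by using norming sets in place of (2). We compare with it in Section 6.

### 1.2 New results

**Theorem 1.** Let $V\subseteq\mathbb R^N$ be $(K,n)$ regular, and let $\varepsilon>0$.

(a) For every ball $B$ of radius $R$,

$$\boxed{\ \mathcal N(V\cap B,\varepsilon)\le\mathcal M(V\cap B,\varepsilon)\le K\left(1+\frac{4\pi R}{\varepsilon}\right)^n.\ }$$

More precisely, suppose that $b_0(V\cap L)\le K_i$ for almost every flat $L$ of codimension $i$, for each $i\le n$. Then

$$\mathcal M(V\cap B,\varepsilon)\le\sum_{i=0}^n\binom ni K_i\left(\frac{4\pi R}{\varepsilon}\right)^i.\tag{3}$$

(b) The radial projection $\widehat V=\{x/|x|:x\in V,\ x\neq0\}$ satisfies

$$\mathcal M(\widehat V,\varepsilon)\le K(1+2\pi/\varepsilon)^n.$$

The set $V$ need not be bounded, closed or measurable. No regularity of $V\cap B$ or $\widehat V$ is assumed.

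For $V\subseteq B^N$ and $\varepsilon\le1$, part (a) gives $\mathcal N(V,\varepsilon)\le K(14/\varepsilon)^n$. Hence the conjecture of Zhang and Kileel is false.

In the setting of (2), take $R=t\sqrt N$. The bound becomes $K(15t\sqrt N/\varepsilon)^n$, which improves (2) by a factor of at least $(nN/8)^n$. In both settings only the numerical constant can be improved further.

**Theorem 2.** Let $1\le n<N$ and $K\ge1$.

(a) For every $\varepsilon>0$, some $(K,n)$ regular set $V\subseteq B^N$ has

$$\mathcal N(V,\varepsilon)\ge\min\{K(\sqrt2\,\varepsilon)^{-n},\ (\sqrt2\,\varepsilon)^{-N}\}.$$

(b) Some $(K,n)$ regular set $V\subseteq[-t,t]^N$ has $\mathcal N(V,\varepsilon)\ge K\big(t\sqrt N/(3\varepsilon)\big)^n$ for all $0<\varepsilon<2t/K$.

Recall the volume bound $\mathcal M(B^N,\varepsilon)\le(3/\varepsilon)^N$ for $\varepsilon\le1$. Together with Theorems 1 and 2, it shows that the largest covering number of a $(K,n)$ regular subset of $B^N$ lies between the values of

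$$\min\{K(c/\varepsilon)^n,\ (c/\varepsilon)^N\}$$

at $c=1/\sqrt2$ and at $c=14$. This holds simultaneously for all $1\le n<N$, all $K$ and all $\varepsilon\le1$.

The next result removes the ambient dimension from (1). By convention $\operatorname{Var}_{N+1}=0$.

**Theorem 3.** Let $A\subset\mathbb R^N$ be compact, let $n\le N$, and suppose $\operatorname{Var}_{n+1}(A)=0$. Then for all $\varepsilon>0$,

$$\mathcal M(A,\varepsilon)\le\sum_{i=0}^n\binom ni\, i!\,\kappa_i\,\operatorname{Var}_i(A)\,\varepsilon^{-i}.$$

Each coefficient is optimal to within a factor $(1+2\pi)^n$.

Finally, we determine in which $\ell_p$ norms the ambient dimension matters. Let $B_p^N$ be the unit ball of $\ell_p^N$, and let $\mathcal N_p$ and $\mathcal M_p$ refer to the $\ell_p$ distance.

**Theorem 4.** Let $1\le n<N$.

(a) For $1\le p\le2$, every $(K,n)$ regular set $V$ satisfies

$$\mathcal M_p(V\cap B_p^N,\varepsilon)\le K(1+82/\varepsilon)^n.$$

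(b) For $2\le p\le\infty$, every $(K,n)$ regular set $V$ satisfies

$$\mathcal M_p(V\cap B_p^N,\varepsilon)\le K\big(1+4\pi N^{1/2-1/p}/\varepsilon\big)^n.$$

(c) For $2\le p\le\infty$ and arbitrarily small $\varepsilon$, there are an integer $K$ and a $(K,n)$ regular set $V\subseteq B_p^N$ with

$$\mathcal N_p(V,\varepsilon)\ge K\left(\frac{N^{1/2-1/p}}{5\sqrt n\,\varepsilon}\right)^n.$$

In particular, for fixed $n$ the correct factor in the $\ell_\infty$ version of (2) is $N^{n/2}$ rather than $N^n$.

### 1.3 Method and credit

The proofs in [FY13, ZK23] slice by a coordinate grid. We slice by random hyperplanes instead. These separate two points of the unit ball with probability comparable to their distance, in any dimension. The main step is a packing lemma for zero sets of continuous functions (Lemma 5), which lets us slice $n$ times without losing a factor $n^n$.

The lemma combines two older ideas. The first, due to Vitushkin and Ivanov, is that near each point of a set some slices must have small components. The second is the packing argument of Chazelle and Welzl for hyperplane arrangements [CW89, Wel92], in which each ball in the crossing distance contains many vertices of the arrangement. We replace vertices by weighted components of slices of all codimensions.

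Haussler's packing theorem [Hau95] is a related dimension-free tool. Its exponent is the VC dimension, which here can be $\lfloor\log_2K\rfloor$ even when $n=0$.

## 2. A topological packing lemma

**Lemma 5.** Let $X$ be a topological space and let $f_1,\dots,f_m:X\to\mathbb R$ be continuous. For $I\subseteq[m]$ put

$$Z_I=\{y\in X:f_j(y)=0\text{ for all }j\in I\},$$

so that $Z_\emptyset=X$. Let $k\ge n\ge0$ be integers, and suppose $Z_I=\emptyset$ whenever $|I|=n+1$.

Let $P\subseteq X$ be a finite set such that any two distinct $x,x'\in P$ satisfy $f_j(x)f_j(x')<0$ for more than $2k$ indices $j$. Then

$$|P|\le\sum_{|I|\le n}w_{|I|}\,b_0(Z_I),\qquad\text{where } w_i=\binom ni\Big/\binom ki .$$

*Proof.* A *piece* is a pair $(I,C)$ with $|I|\le n$ and $C$ a connected component of $Z_I$. Give it weight $w_{|I|}$. The right-hand side above is the total weight of all pieces. We assign to each $x\in P$ a family of pieces of total weight at least $1$, and show that these families are disjoint.

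**Step 1: a binary tree.** Fix $x\in P$. Choose signs $\sigma_j\in\{\pm1\}$ with $\sigma_jf_j(x)\ge0$. For $A\subseteq[m]$ define

$$U_A=\{y:\sigma_jf_j(y)>0\text{ for all }j\notin A\},\qquad F_A=\{y:\sigma_jf_j(y)\ge0\text{ for all }j\notin A\}.$$

The set $U_A$ is open, $F_A$ is closed, and $U_A\subseteq F_A$. Both sets grow with $A$.

We build a rooted tree whose nodes are triples $(A,I,C)$ such that

$$I\subseteq A\subseteq[m],\qquad (I,C)\text{ is a piece},\qquad C\cap F_A\ne\emptyset.\tag{4}$$

The root is $(\emptyset,\emptyset,C_0)$, where $C_0$ is the component of $X$ containing $x$. It satisfies (4) because $x\in F_\emptyset$. A node is declared a *leaf* if $C\subseteq U_A$.

Suppose $(A,I,C)$ is not a leaf. Then $C$ meets $F_A\setminus U_A$. Otherwise $C\cap F_A=C\cap U_A$ would be a nonempty proper subset of $C$ that is both open and closed in $C$.

So we can choose $y\in C\cap F_A$ and $j\notin A$ with $f_j(y)=0$. Then $y\in Z_{I\cup\{j\}}$ and $j\notin I$, so the hypothesis forces $|I|<n$. Let $C'$ be the component of $Z_{I\cup\{j\}}$ containing $y$. Give the node two children:

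$$\text{skip: }(A\cup\{j\},\,I,\,C),\qquad\text{cut: }(A\cup\{j\},\,I\cup\{j\},\,C').$$

Both satisfy (4), as witnessed by $y$.

The depth of a node is $|A|$, so the tree is finite. We have also shown that *every node with $|I|=n$ is a leaf*.

**Step 2: distinct leaves carry distinct pieces.** Take two distinct leaves, and let $j$ be the index chosen at their last common ancestor. The leaf on the cut branch has $j\in I$. On the skip branch $j$ lies in $A\setminus I$ and is never chosen again, so the leaf there has $j\notin I$.

Let $\mathcal F(x)$ be the family of pieces carried by leaves of depth at most $k$.

**Step 3: $\mathcal F(x)$ has weight at least $1$.** Each $n$-element set $S\subseteq[k]$ defines a walk from the root. At step $s$, move to the cut child if $s\in S$ and to the skip child otherwise. Stop on reaching a leaf.

A walk that completes $k$ steps has made $n$ cuts, so it is at a leaf. Thus every $S$ leads to a leaf of depth at most $k$.

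Consider such a leaf with $|I|=i$. The path to it makes cuts at $i$ specific steps, and every $S$ leading to it contains those steps. Hence at most $\binom{k-i}{n-i}$ sets $S$ lead to it. By Step 2,

$$\binom kn\le\sum_{(I,C)\in\mathcal F(x)}\binom{k-|I|}{n-|I|}.$$

Since $\binom{k-i}{n-i}\big/\binom kn=\binom ni\big/\binom ki=w_i$, the claim follows.

**Step 4: the families are disjoint.** Suppose $(I,C)\in\mathcal F(x)\cap\mathcal F(x')$. Let $(A,I,C)$ and $(A',I,C)$ be the corresponding leaves of the two trees, and let $\sigma,\sigma'$ be the two sign vectors. Pick $y\in C$.

For $j\notin A\cup A'$, the leaf conditions give $\sigma_jf_j(y)>0$ and $\sigma'_jf_j(y)>0$. Hence $\sigma_j=\sigma_j'$, and so $f_j(x)f_j(x')\ge0$. Since $|A\cup A'|\le2k$, this forces $x=x'$. ∎

We now choose the functions at random and let $m\to\infty$.

**Proposition 6.** Let $X$ be a topological space and $\Omega$ a probability space. Let $(f_\omega)_{\omega\in\Omega}$ be continuous real functions on $X$, with $\omega\mapsto f_\omega(x)$ measurable for each $x$. Write $Z(\omega_1,\dots,\omega_i)$ for the common zero set of $f_{\omega_1},\dots,f_{\omega_i}$. Assume:

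- $Z(\omega_1,\dots,\omega_{n+1})=\emptyset$ outside a null subset of $\Omega^{n+1}$;
- for $0\le i\le n$, we have $b_0(Z(\omega_1,\dots,\omega_i))\le\beta_i(\omega_1,\dots,\omega_i)$ outside a null subset of $\Omega^i$, where $\beta_i\ge0$ is measurable and $\mathbb E\beta_i\le K_i$.

Let $\delta>0$, and let $P\subseteq X$ be a finite set with $\mathbb P\big(f_\omega(x)f_\omega(x')<0\big)\ge\delta$ for all distinct $x,x'\in P$. Then

$$|P|\le\sum_{i=0}^n\binom ni K_i\left(\frac2\delta\right)^i.$$

*Proof.* Fix $0<\rho<\delta/2$. Take $m$ large, put $k=\lfloor\rho m\rfloor\ge n$, and draw $\omega_1,\dots,\omega_m$ independently.

Let $E_m$ be the event that each pair of distinct points of $P$ receives strictly opposite signs from more than $2k$ of the functions $f_{\omega_j}$. Since $P$ is finite and $2\rho<\delta$, the law of large numbers gives $\mathbb P(E_m)\to1$.

Lemma 5 applies almost surely on $E_m$. Bound each $b_0(Z_I)$ by the corresponding value of $\beta_{|I|}$ and take expectations:

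$$|P|\,\mathbb P(E_m)\le\sum_{i=0}^n\binom ni\frac{\binom mi}{\binom ki}K_i.$$

As $m\to\infty$, the ratio $\binom mi/\binom ki$ tends to $\rho^{-i}$. Now let $\rho\uparrow\delta/2$. ∎

## 3. Proofs of Theorems 1 and 2

**Lemma 7.** Let $V$ and $K_i$ be as in Theorem 1(a). Let $f(x)=\langle a,x\rangle+b$, where the random vector $(a,b)\in\mathbb R^{N+1}$ has a density. Then the two assumptions of Proposition 6 hold for $X=V$, with $\beta_i\equiv K_i$. One may always take $K_i=K$.

*Proof.* Take $i$ independent copies of $f$. If $i>N$, they almost surely have no common zero.

If $1\le i\le N$, their linear parts are almost surely linearly independent, so their common zero set is a flat $L$ of codimension $i$. The map sending a full-rank system to its solution flat is a smooth submersion. Preimages of null sets under a submersion are null. Hence $L$ almost surely avoids any given null set of flats, and both assumptions follow. The case $i=0$ is immediate.

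Finally, a space has no more connected components than path components, so $K_i=K$ is admissible. ∎

**Proof of Theorem 1.** Let $(g,g_0)$ be a standard Gaussian vector in $\mathbb R^{N+1}$. For $s>0$ put $f(x)=\langle g,x\rangle+sg_0$. Lemma 7 applies to $f$.

Let $\theta_s(x,y)$ be the angle between $(x,s)$ and $(y,s)$. Rotation invariance in the plane spanned by these two vectors gives the classical formula

$$\mathbb P\big(f(x)f(y)<0\big)=\theta_s(x,y)/\pi .$$

(a) Regularity is preserved by translations and dilations, so assume $B=B^N$. Take $s=1$. For $x,y\in B^N$,

$$\sin^2\theta_1(x,y)=\frac{|x-y|^2+|x|^2|y|^2-\langle x,y\rangle^2}{(1+|x|^2)(1+|y|^2)}\ge\frac{|x-y|^2}{4}.$$

Thus $\theta_1(x,y)\ge|x-y|/2$. Proposition 6 therefore applies to any $\varepsilon$-separated set $P\subseteq V\cap B$, with $\delta=\varepsilon/(2\pi)$. This proves (3). Taking $K_i=K$ gives the first assertion.

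(b) Take an $\varepsilon$-separated subset of $\widehat V$, and let $P\subseteq V$ consist of one preimage of each of its points. For distinct $x,y\in P$, as $s\to0$ the angle $\theta_s(x,y)$ tends to the angle between $x$ and $y$. That angle is at least $\varepsilon$, since an arc is at least as long as its chord.

So Proposition 6 applies with any $\delta<\varepsilon/\pi$ once $s$ is small enough. Let $\delta\uparrow\varepsilon/\pi$. ∎

**Proof of Theorem 2.** A union of at most $K$ convex sets of dimension $n$ is $(K,n)$ regular. Both examples are of this kind.

(a) Put $\eta=\sqrt2\,\varepsilon$. By comparing volumes, a maximal subset of $B^{N-n}$ with pairwise distances greater than $\eta$ has at least $\eta^{-(N-n)}$ points. Let $P$ consist of $K$ of them, or all of them if there are fewer. Set

$$V=2^{-1/2}(B^n\times P)\subseteq B^N.$$

An $\varepsilon$-ball centred in $V$ meets only one of these $|P|$ discs, and covers at most a fraction $\eta^n$ of its volume. Hence $\mathcal N(V,\varepsilon)\ge|P|\eta^{-n}$, which is the claim.

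(b) Put $q=\lfloor(N-1)/n\rfloor\ge1$. Then $N\le n(q+1)\le2nq$. Embed $[-t,t]^n$ in $[-t,t]^{N-1}$ by repeating each coordinate $q$ times and padding with zeros. The image is an $n$-cube of side $2t\sqrt q$.

Let $V$ be the product of this cube with $K$ points of $[-t,t]$ at mutual distance at least $2t/K$. For $\varepsilon<2t/K$, the same volume argument and the bound $\kappa_n\le(2\pi e/n)^{n/2}$ give

$$\mathcal N(V,\varepsilon)\ge K\frac{(2t\sqrt q)^n}{\kappa_n\varepsilon^n}\ge K\left(\frac{t\sqrt N}{\sqrt{\pi e}\,\varepsilon}\right)^n.$$

Since $\sqrt{\pi e}<3$, this proves (b). ∎

## 4. Proof of Theorem 3

Parametrize hyperplanes as $\{x:\langle g,x\rangle=s\}$. Give the pairs $(g,s)$ the measure

$$d\nu=\sqrt{\pi/2}\;d\gamma_N(g)\,ds,$$

where $\gamma_N$ is the standard Gaussian measure. The hyperplanes strictly separating $x$ and $y$ have measure $\sqrt{\pi/2}\;\mathbb E|\langle g,x-y\rangle|=|x-y|$.

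For $1\le i\le N$, the image of $\nu^{\otimes i}$ under intersection is a locally finite, motion-invariant measure on flats of codimension $i$. It therefore equals $c_i\mu_i$ for some constant $c_i$.

To find $c_i$, evaluate both measures on the flats meeting $[0,1]^i\times\{0\}$. Let $G$ be an $i\times i$ standard Gaussian matrix. By Gram–Schmidt, $|\det G|$ is a product of independent chi variables with $1,\dots,i$ degrees of freedom. Hence

$$c_i=(\pi/2)^{i/2}\,\mathbb E|\det G|=(\pi/2)^{i/2}\prod_{j=1}^i\frac{\sqrt2\,\Gamma(\frac{j+1}2)}{\Gamma(\frac j2)}=\pi^{(i-1)/2}\,\Gamma\Big(\frac{i+1}2\Big)=\frac{i!\,\kappa_i}{2^i}.$$

The last equality is the duplication formula. Put $c_0=1$.

Choose $R>0$ with $A\subseteq RB^N$, and let $\Omega=\{(g,s):|s|\le R|g|\}$. Its mass $T=\nu(\Omega)$ is finite. It contains every hyperplane that meets $A$ or separates two points of $A$.

Apply Proposition 6 with $X=A$, the probability measure $\nu/T$ on $\Omega$, and the functions $\langle g,x\rangle-s$. The first assumption holds because $\operatorname{Var}_{n+1}(A)=0$. For the second, take $\beta_i$ to be the component count itself, which is the Borel integrand defining $\operatorname{Var}_i(A)$. Its mean is $K_i=c_i\operatorname{Var}_i(A)/T^i$.

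For an $\varepsilon$-separated set we may take $\delta=\varepsilon/T$. The powers of $T$ cancel, and we obtain

$$\mathcal M(A,\varepsilon)\le\sum_{i=0}^n\binom ni c_i\operatorname{Var}_i(A)\left(\frac2\varepsilon\right)^i.$$

This is the stated inequality.

For optimality, suppose the inequality holds with coefficients $a_0,\dots,a_n$. Take $A$ to be a unit ball of dimension $i$. Then $\mathcal M(A,\varepsilon)\ge\varepsilon^{-i}$, $\operatorname{Var}_i(A)=\kappa_i$, and all higher variations vanish. Letting $\varepsilon\to0$ gives $a_i\ge1/\kappa_i$.

The duplication formula also gives

$$i!\,\kappa_i^2=(2\pi)^i\cdot\frac1\pi\int_0^\pi\sin^i u\,du\le(2\pi)^i.$$

So our coefficient is at most $\binom ni(2\pi)^i/\kappa_i\le(1+2\pi)^na_i$. ∎

## 5. Proof of Theorem 4

**(a)** For $1\le p\le2$, it is classical that $e^{-\|x\|_p}$ is the characteristic function of a random vector $\xi$. Indeed, $e^{-u\|x\|_p^p}$ is the characteristic function of a vector of independent symmetric $p$-stable variables. Moreover $e^{-s^{1/p}}$ is completely monotone in $s$, so it is a mixture of the functions $e^{-us}$.

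Since $e^{-\|x\|_p}$ is integrable, $\xi$ has a density. Each $\langle\xi,x\rangle$ is distributed as $\|x\|_p$ times a standard Cauchy variable.

Let $T=16/\pi$, let $b$ be uniform on $[-T,T]$ and independent of $\xi$, and put $f(x)=\langle\xi,x\rangle-b$. Take $x,y\in B_p^N$ with $\|x-y\|_p\ge\varepsilon$. Then

$$\mathbb P\big(|\langle\xi,x-y\rangle|\ge\varepsilon\big)\ge\frac12,\qquad \mathbb P\big(|\langle\xi,x\rangle|>T\big)\le\frac2{\pi T}=\frac18,$$

and the second bound also holds for $y$. So with probability at least $1/4$, the numbers $\langle\xi,x\rangle$ and $\langle\xi,y\rangle$ lie in $[-T,T]$ and differ by at least $\varepsilon$. Therefore

$$\mathbb P\big(f(x)f(y)<0\big)\ge\frac14\cdot\frac{\varepsilon}{2T}=\frac{\pi\varepsilon}{128}.$$

Apply Lemma 7 and Proposition 6, and use $256/\pi<82$.

**(b)** For $p\ge2$ we have $B_p^N\subseteq N^{1/2-1/p}B^N$ and $\|x\|_p\le|x|$. Apply Theorem 1(a).

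**(c)** Let $q$ be a large integer, and subdivide $Q=[0,q]^N$ into unit cubes. Call their closed faces, of all dimensions, *cells*. Let $S$ be the union of the cells of dimension at most $n$. We claim that for large $q$ the set $S$ is $(K,n)$ regular with

$$K=\left\lfloor1.1\cdot2^{n/2}\binom Nn^{1/2}q^{N-n}\right\rfloor.\tag{5}$$

Let $L$ be a flat of codimension $i$. For almost every $L$ and every cell $F$, the set $L\cap F$ is empty or has dimension $\dim F-i$. There are three cases.

*Case $i>n$.* Then $S\cap L$ is empty.

*Case $i<n$.* The sets $L\cap F$ form a polytopal complex whose union is the convex set $L\cap Q$. The set $S\cap L$ is the $(n-i)$-skeleton of this complex. Every skeleton of positive dimension of a connected polytopal complex is path connected. So $S\cap L$ has at most one path component.

*Case $i=n$.* Put $h=N-n$. Each point of $S$ has at least $h$ integer coordinates. For $J\subseteq[N]$ with $|J|=h$, let $\Pi_J$ be the projection onto the coordinates in $J$. For almost every $L$, all the $\Pi_J$ are injective on $L$. Hence

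$$|S\cap L|\le\sum_{|J|=h}\big|\Pi_J(L\cap Q)\cap\mathbb Z^J\big|.$$

A convex set $D\subseteq[0,q]^h$ contains at most $\operatorname{vol}(D+[0,1]^h)\le\operatorname{vol}(D)+O_h(q^{h-1})$ lattice points.

The map $\Pi_J$ multiplies $h$-dimensional volume on $L$ by a factor $a_J\ge0$. The Cauchy–Binet formula gives $\sum_Ja_J^2=1$, so $\sum_Ja_J\le\binom Nn^{1/2}$.

Ball's theorem [Bal89] states that a central section of a unit cube of codimension $n$ has volume at most $2^{n/2}$. By the Brunn–Minkowski inequality, parallel sections are no larger. Thus $\operatorname{vol}_h(L\cap Q)\le2^{n/2}q^h$.

Combining these facts, uniformly in $L$,

$$|S\cap L|\le2^{n/2}\binom Nn^{1/2}q^h+O_N(q^{h-1}).$$

This proves the claim.

Now put $t=N^{-1/p}$. Let $V$ be the image of $S$ under the translation and dilation taking $Q$ onto $[-t,t]^N\subseteq B_p^N$.

There are at least $\binom Nnq^N$ cells of dimension $n$, and their centres are distinct points of $\frac12\mathbb Z^N$. Their images in $V$ are therefore at mutual $\ell_p$ distance at least $t/q$. With $\varepsilon=t/(3q)$, no $\varepsilon$-ball contains two of them. By (5),

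$$\mathcal N_p(V,\varepsilon)\ge\binom Nnq^N\ge K\binom Nn^{1/2}\left(\frac{t}{3.3\sqrt2\,\varepsilon}\right)^n.$$

Finally use $3.3\sqrt2<5$ and $\binom Nn\ge(N/n)^n$. ∎

## 6. Polynomial images, tensors and sketching

We use the Petrovskii–Oleinik–Milnor–Thom bound [Mil64]. It states that the common zero set in $\mathbb R^h$ of polynomials of degree at most $d$ has at most $d(2d-1)^{h-1}\le(2d)^h$ components. These components are path connected. We also use the fact that a semialgebraic set of dimension at most $n$ misses almost every flat of codimension greater than $n$.

**Corollary 8.** Let $B$ be a ball of radius $R$, let $0<\varepsilon\le R$, and let $d\ge1$.

(a) If $\phi:\mathbb R^n\to\mathbb R^N$ is a polynomial map of degree at most $d$, then

$$\mathcal N(\phi(\mathbb R^n)\cap B,\varepsilon)\le(28\,dR/\varepsilon)^n.$$

For every $n\ge1$ and every $d$, this fails in general if $28$ is replaced by $1/3$.

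(b) Let $V\subseteq\mathbb R^{n_1\times\dots\times n_d}$ be the set of tensors of CP rank at most $r$, and put $D=r(n_1+\dots+n_d)$. Then

$$\log\mathcal N(V\cap B,\varepsilon)\le D\log(28\,dR/\varepsilon).$$

(c) Let $V\subseteq\mathbb R^N$ be a real variety of dimension $n$ defined by polynomials of degree at most $d$. Then

$$\mathcal N(V\cap B,\varepsilon)\le(2d)^{N-n}\,(2d+4\pi R/\varepsilon)^n.$$

*Proof.* (a) Each slice $\phi(\mathbb R^n)\cap L$ is a continuous image of the variety $\phi^{-1}(L)\subseteq\mathbb R^n$. So $\phi(\mathbb R^n)$ is $((2d)^n,n)$ regular, as observed in [ZK23]. Apply Theorem 1 and use $2(1+4\pi)<28$.

For the lower bound, let $T_d$ be the Chebyshev polynomial of degree $d$, and put

$$\phi(s)=(2n)^{-1/2}\big(s_1,T_d(s_1),\dots,s_n,T_d(s_n)\big).$$

The image of $\phi$ is a closed smooth $n$-dimensional submanifold of $\mathbb R^{2n}$. The graph of $T_d$ over $[-1,1]$ has length at least $2d$. So $\phi([-1,1]^n)\subseteq B^{2n}$ has $n$-volume at least $(2d)^n(2n)^{-n/2}$.

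As $\varepsilon\to0$, an $\varepsilon$-ball centred in $\phi(\mathbb R^n)\cap B^{2n}$ contains $n$-volume $(1+o(1))\kappa_n\varepsilon^n$ of the manifold, uniformly in the centre. Hence

$$\liminf_{\varepsilon\to0}\ \varepsilon^n\,\mathcal N(\phi(\mathbb R^n)\cap B^{2n},\varepsilon)\ge\big(d/\sqrt{\pi e}\big)^n>(d/3)^n.$$

(b) This set is the image of a polynomial map of degree $d$ in $D$ variables, so (a) applies.

(c) Apply (3) with $K_i=(2d)^{N-i}$. ∎

For comparison with (b), [ZK23, Theorem 3.1] gives $D\log(R/\varepsilon)+O(D\sum_j\log n_j)$ for general rank. It gives $D\log(O(dR/\varepsilon))+O(d^2r^2\log r)$ when $r\le\min_jn_j$.

In the next statement $C$ denotes absolute constants, and $w(W)=\mathbb E\sup_{x\in W}\langle g,x\rangle$ is the Gaussian width.

**Corollary 9.** If $V\subseteq\mathbb R^N$ is $(K,n)$ regular, then $w(\widehat V)\le C\sqrt{n+\log K}$.

Moreover, let $G$ be an $m\times N$ matrix with independent isotropic rows of sub-Gaussian norm at most $\alpha$. Let $\eta,\delta\in(0,1)$, and suppose

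$$m\ge C\alpha^4\eta^{-2}\big(n+\log K+\log(2/\delta)\big).$$

Then with probability at least $1-\delta$,

$$(1-\eta)|x|\le m^{-1/2}|Gx|\le(1+\eta)|x|\qquad\text{for all }x\in V.$$

*Proof.* Dudley's inequality [Ver18, §8.1] and Theorem 1(b) give

$$w(\widehat V)\le C\int_0^2\sqrt{\log K+n\log(1+2\pi/\varepsilon)}\;d\varepsilon\le C\sqrt{n+\log K}.$$

The matrix deviation inequality [Ver18, §9.1] states that for any subset $W$ of the unit sphere, with probability at least $1-2e^{-u^2}$,

$$\sup_{x\in W}\big||Gx|-\sqrt m\,\big|\le C\alpha^2\big(w(W)+u\big).$$

Take $W=\widehat V$ and $u^2=\log(2/\delta)$. ∎

For the image of a polynomial map of degree $d$ in $n$ variables, and fixed $\alpha,\eta,\delta$, this gives sketching dimension $O(n\log(2d))$. The previous bound was $O(n\log(2nd))$ [ZK25]. For bounded degree, the new bound is of the same order as the one for an $n$-dimensional linear subspace, which is optimal.

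**What remains open.** We have not determined the best numerical constant in Theorem 1. For $p>2$, the bounds in Theorem 4 have the same dependence on $K$, $\varepsilon$ and $N$, but differ by a factor $(Cn)^{n/2}$.
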